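# Multiplicity-induced dominance and optimal decay rates for time-delay systems with real poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a scalar linear plant of arbitrary order with real poles, under a static feedback with $M$ adjustable gains and any number of delays. The gains can create a characteristic root of multiplicity $M+1$ at the largest root $s_0$ of an explicit polynomial. We prove that this root is dominant, and that the corresponding gains are the unique global minimizer of the spectral abscissa, as soon as $M-1$ poles of the plant lie in $[s_0,+\infty)$. The number $M-1$ cannot be lowered, and the hypothesis holds automatically when $M\le 2$. We deduce a necessary and sufficient stabilizability test whenever the number of gains exceeds the number of unstable poles by at most one. The proof expands the characteristic function in B-splines and uses total positivity.

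**Keywords.** Time-delay systems, multiplicity-induced dominance, spectral abscissa, stabilization, B-splines, total positivity.

**2020 Mathematics Subject Classification.** 34K20, 93C43, 93D15, 93B55, 41A15.

## 1. Introduction

### 1.1. Stabilization with finitely many gains

Consider the control system
$$
P\Big(\frac{\mathrm d}{\mathrm dt}\Big)y(t)=u(t),\qquad u(t)=-\sum_{j=1}^{\ell}Q_j\Big(\frac{\mathrm d}{\mathrm dt}\Big)y(t-\tau_j). \tag{1.1}
$$
The real monic polynomial $P$ of degree $n\ge1$, whose roots are the *poles*, and the delays $0<\tau_1<\dots<\tau_\ell$ are given. Each $Q_j$ is a real polynomial of degree at most $m_j$ that can be chosen freely, so there are $M=\sum_j(m_j+1)$ *gains*.

This setting contains delayed proportional, proportional-derivative (PD), and state feedback, as well as feedback through several past values of the output. It also contains PI and PID control, after multiplying $P$ by $s$.

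The characteristic function and the spectral abscissa of (1.1) are
$$
\Delta(s)=P(s)+\sum_{j=1}^{\ell}Q_j(s)e^{-s\tau_j},\qquad \gamma(\Delta)=\sup\{\operatorname{Re}s\mid\Delta(s)=0\}. \tag{1.2}
$$
A root is *dominant* if its real part equals $\gamma(\Delta)$. When all $m_j\le n$, System (1.1) is exponentially stable if and only if $\gamma(\Delta)<0$ [16, Section 1.7].

The basic design problem is to decide whether $\gamma(\Delta)$ can be made negative, and to find its least value. This is a nonsmooth, nonconvex problem in which $M$ parameters must control infinitely many roots.

### 1.2. Multiplicity-induced dominance

It has long been observed on low-order examples that the best gains often produce a multiple real root [19]. The property that such a root is dominant is called *multiplicity-induced dominance* (MID). We refer to Mazanti's monograph [16, Chapter 5] for a survey. With one delay, and when the coefficients of $P$ are also free, a root of maximal multiplicity is dominant [17, 5].

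In a control problem, $P$ is imposed, and much less is known.

- For second-order plants under delayed state feedback, dominance is studied in [7] and the global minimizers of $\gamma$ in [18].
- In arbitrary order, dominance is known for full state feedback with one delay, for chains of integrators [6] and, under a condition on the mean of the poles, for plants with real poles [2].
- With two delays, dominance is proved for first-order plants in [11].
- Stabilizability by PID-type controllers is characterized in [14] for plants with one unstable real pole and stable real poles.

Workable dominance conditions in general, and the treatment of several delays, are listed as open problems in [16, Sections 7.14 and 7.16].

### 1.3. Description of the main results

For plants with real poles, Theorem 2.1 establishes the MID property with no restriction on the order of the plant, the number of delays, or their values. It also shows that the MID design solves the optimization problem globally. Its hypothesis is one inequality on the poles, which is sharp in the sense of Proposition 2.2. Corollary 2.3 gives the resulting stabilizability criterion.

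The lower bound on $\gamma$ comes from a known Gauss–Lucas argument (see [13, 2]). The contribution of this paper is that the bound is attained. To prove it, we factor $\Delta$ through a Laplace transform whose kernel is determined by an explicit finite sequence. The signs of that sequence decide dominance, and for real poles they can be read off from interlacing properties.

Section 2 states the results and Section 3 contains preliminary lemmas. Section 4 proves a dominance criterion that also applies to some plants with complex poles. The main results are proved in Section 5. Sections 6 and 7 give applications and open problems.

**Notation.** We write $\partial=\mathrm d/\mathrm ds$, $\llbracket a,b\rrbracket=[a,b]\cap\mathbb Z$, and $\widehat\eta(s)=\int_0^{+\infty}\eta(t)e^{-st}\,\mathrm dt$. For a finite multiset $X$ of nonnegative numbers, $|X|$ is its size and $L_X=\prod_{\theta\in X}(\partial+\theta)$. A polynomial is *real-rooted* if it is real, its leading coefficient is positive, and all its roots are real.

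## 2. Basic definitions and statement of the main results

Let $\Theta=\{\theta_1\le\dots\le\theta_M\}$ be the multiset in which each $\tau_j$ appears $m_j+1$ times. The feedback terms $\sum_jQ_j(s)e^{-s\tau_j}$ are exactly the real solutions of $L_\Theta f=0$. Hence, whatever the gains,
$$
L_\Theta\Delta=E,\qquad\text{where}\quad E=\prod_{j=1}^{\ell}(\partial+\tau_j)^{m_j+1}P. \tag{2.1}
$$
For one delay, $E$ is the elimination-produced polynomial of [16, Section 5.3].

Given $s_0\in\mathbb R$, solving a Cauchy problem for $L_\Theta$ at $s_0$ shows that exactly one choice of gains makes $s_0$ a root of $\Delta$ of multiplicity at least $M$. By (2.1), the multiplicity is at least $M+1$ if and only if $E(s_0)=0$. If $P$ is real-rooted, then so is $E$ (Lemma 3.2).

**Theorem 2.1.** *Assume that $P$ has only real roots $r_1\ge\dots\ge r_n$. Let $s_0$ be the largest root of $E$, and let $\Delta_*$ be the function of the form (1.2) having $s_0$ as a root of multiplicity at least $M+1$. Assume one of the following conditions.*

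- **(H1)** $2\le M\le n+1$ *and* $r_{M-1}\ge s_0$.
- **(H2)** $M\le n$ *and* $r_1+\dots+r_M\ge Ms_0$.

*Then the following assertions hold true.*

*(a) The root $s_0$ is dominant, that is, $\gamma(\Delta_*)=s_0$.*

*(b) Every other choice of gains gives $\gamma(\Delta)>s_0$.*

We always have $s_0\le r_1$. Thus (H2) holds when $M=1$ and (H1) holds when $M=2$: *with one or two gains, no hypothesis beyond real poles is needed.*

For $\ell=1$ and $M=n$, (H2) is the type of condition found in [2]. The case $n=1$, $M=\ell=2$ is the equation studied in [11].

**Proposition 2.2.** *For every $M\ge3$ and $\tau>0$, there is a real-rooted $P$ of degree $M$ such that, with the single delay $\tau$ and $M$ gains, $r_{M-2}>s_0$ but $s_0$ is not a dominant root of $\Delta_*$.*

**Corollary 2.3.** *Assume that $P$ has only real roots, $p$ of which lie in $[0,+\infty)$, and that $M\le\max(2,p+1)$. Then some choice of gains makes (1.1) exponentially stable if and only if all the coefficients of $E$ are positive. This never happens if $M<p$. When it does happen, the least spectral abscissa is the largest root of $E$.*

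## 3. Preliminary results

### 3.1. A lower bound on the spectral abscissa

The following lemma does not require real poles.

**Lemma 3.1.** *For any choice of gains, every root $s$ of $E$ satisfies $\operatorname{Re}s\le\gamma(\Delta)$. If equality holds, then $s$ is a root of $\Delta$ of multiplicity at least $M+1$.*

*Proof.* Let $F(s)=F_0(s)+\sum_jF_j(s)e^{-s\tau_j}$, with polynomial coefficients and $F_0\ne0$, have no root in $\{\operatorname{Re}s>\gamma\}$. Let $H\ge0$ be the largest delay actually present in $F$.

The function $e^{Hs/2}F(s)$ is entire of exponential type and polynomially bounded on the imaginary axis. It has the same exponential growth rate along the two real half-axes. By the factorization theorem for the Cartwright class [15, Lecture 17], it equals
$$
cs^q\lim_{R\to+\infty}\prod_{0<|s_i|<R}\Big(1-\frac{s}{s_i}\Big),
$$
where the $s_i$ are the roots of $F$. Therefore
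$$
\operatorname{Re}\frac{F'(s)}{F(s)}\ge-\frac H2\qquad\text{if }\operatorname{Re}s\ge\gamma\text{ and }F(s)\ne0 .
$$
Consequently, if $\theta\ge H$ and $\theta>0$, every root of $(\partial+\theta)F$ in $\{\operatorname{Re}s\ge\gamma\}$ is a root of $F$, with multiplicity larger by one.

Starting from $\Delta$, apply the factors of $L_\Theta$ in decreasing order of $\theta$. The condition $\theta\ge H$ holds at every step, because $(\partial+\tau_j)^{m_j+1}$ removes the delay $\tau_j$. After $M$ steps we obtain $E$, and the result follows. ∎

### 3.2. Real-rooted polynomials

For a real-rooted $R$, let $\lambda_1(R)\ge\lambda_2(R)\ge\dots$ be its roots, with $\lambda_i(R)=-\infty$ for $i>\deg R$. We write $R\preceq\widetilde R$ if $\lambda_i(R)\le\lambda_i(\widetilde R)$ for all $i$. The next facts are classical.

**Lemma 3.2.** *Let $R$ and $\widetilde R$ be nonconstant and real-rooted, and let $0\le\theta\le\widetilde\theta$. Then $(\partial+\theta)R$ is real-rooted, and:*

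*(a) $\lambda_{i+1}(R)\le\lambda_i((\partial+\theta)R)\le\lambda_i(R)$ for all $i$;*

*(b) if $R\preceq\widetilde R$, then $(\partial+\theta)R\preceq(\partial+\widetilde\theta)\widetilde R$.*

*Proof.* For $\theta>0$, the roots of $(\partial+\theta)R$ are the eigenvalues of the symmetric matrix $\operatorname{diag}(\lambda_i(R))-\theta^{-1}\mathbf 1\mathbf 1^{\mathrm T}$, where $\mathbf 1=(1,\dots,1)^{\mathrm T}$. When $\theta>0$ and the degrees agree, both assertions therefore follow from Weyl's inequalities. The other cases follow by letting $\theta\to0$ or by sending roots to $-\infty$. ∎

### 3.3. Zeros of two classes of Laplace transforms

We say that a real function on $[0,+\infty)$, or a real sequence, $f$ is *admissible* if $\min(f,0)$ is nondecreasing. Equivalently, $\{f<\alpha\}$ is an initial segment for every $\alpha<0$.

**Lemma 3.3.** *Let $\eta\colon[0,+\infty)\to\mathbb R$ be measurable, bounded, and exponentially decaying, and set $G=1+\widehat\eta$. Assume one of the following conditions.*

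*(a) $\eta\le0$ and $G(0)=0$.*

*(b) $\eta$ is admissible and $G(0)=G'(0)=0$.*

*Then $0$ is the only zero of $G$ in $\{\operatorname{Re}s\ge0\}$.*

*Proof.* In case (a), $\operatorname{Re}G(s)=\int_0^{+\infty}|\eta(t)|(1-\operatorname{Re}e^{-st})\,\mathrm dt$. This is positive when $\operatorname{Re}s\ge0$ and $s\neq0$.

In case (b), we have $\int\eta=-1$ and $\int t\eta=0$. Hence there is $t_0\in(0,+\infty)$ such that $\eta$ is negative and nondecreasing on $(0,t_0)$, while on $(t_0,+\infty)$ it is nonnegative and not almost everywhere zero.

*Step 1: Values on the imaginary axis.* For $x>0$, define the positive functions
$$
S(x)=x-\sin x,\qquad C(x)=\frac{x^2}{2}-1+\cos x,\qquad h=\frac SC .
$$
We have $C'=S$, and a direct computation gives
$$
S(x)^2-S'(x)C(x)=\Big(x\cos\frac x2-2\sin\frac x2\Big)^2 . \tag{3.1}
$$
(The same square appears in the computation of crossing directions in [11].) By (3.1), $h$ is strictly decreasing and $S'\le hS$.

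Fix $\omega>0$, and set $\kappa=h(\omega t_0)>0$ and $\varphi=S-\kappa C$. Then $\varphi(0)=0$ and $\varphi\ge0$ on $[0,\omega t_0]$. On $(\omega t_0,+\infty)$, we have $\varphi'\le(h-\kappa)S<0$.

The two moment conditions give $G(s)=\int_0^{+\infty}(e^{-st}-1+st)\eta(t)\,\mathrm dt$. Since $e^{-ix}-1+ix=-S'(x)+iC'(x)$, it follows that
$$
-\operatorname{Re}G(i\omega)-\kappa\operatorname{Im}G(i\omega)=\int_0^{+\infty}\varphi'(\omega t)\eta(t)\,\mathrm dt. \tag{3.2}
$$
The part of this integral over $(t_0,+\infty)$ is negative. On $(0,t_0)$, the function $-\eta$ is a positive superposition of indicator functions of intervals $(0,y)$ with $y\le t_0$. Each of them contributes $-\varphi(\omega y)/\omega\le0$. So (3.2) is negative, and $G(i\omega)$ avoids the closed quadrant $\{\operatorname{Re}z\le0,\ \operatorname{Im}z\le0\}$.

*Step 2: Argument principle.* By Step 1, $G(i\omega)$ has a continuous argument with values in $(-\pi/2,\pi)$ for $\omega>0$. This argument tends to $0$ as $\omega\to+\infty$. It tends to $\pi$ as $\omega\to0^+$, because
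$$
G''(0)=\int_0^{+\infty} t(t-t_0)\eta(t)\,\mathrm dt>0 .
$$
The function $G(s)(s+1)^2/s^2$ is holomorphic on the closed right half-plane, tends to $1$ at infinity there, and has no zero on the imaginary axis. Its argument at $i\omega$ is $\arg G(i\omega)+2\arctan\omega-\pi$, which tends to $0$ at both ends of $(0,+\infty)$. By conjugate symmetry, its winding number along the axis is zero, so it has no zero in the half-plane. ∎

## 4. A sign criterion for dominance

Translating $s$ preserves the form (1.2), and multiplying $P$ by a positive constant only rescales the gains. In this section we therefore assume that the multiple root is at $0$, that is, $E(0)=0$, and we allow any positive leading coefficient for $P$.

For a multiset $X$, let $\Delta_X$ be the solution of $L_X\Delta_X=L_XP$ that vanishes at $0$ to order at least $|X|$. The function to be studied is $\Delta_\Theta$.

### 4.1. The control sequence

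Fix $k\in\{M-1,M\}$ with $k\ge1$. If $k=M-1$, assume that $\ell\ge2$. Suppose that
$$
P=AW,\qquad W(s)=\prod_{j=1}^{J}\Big(1+\frac s{b_j}\Big),\qquad J\ge0,\quad b_j>0, \tag{4.1}
$$
where $A$ is a real monic polynomial of degree $k$. Set $R_0=A$ and $R_j=(1+s/b_j)R_{j-1}$, so that $R_J=P$.

Put $\theta_i=0$ for $i\le0$, and let $X_i=\{\theta_{i-k+1},\dots,\theta_{i-1}\}$, a multiset of size $k-1$. Define
$$
c_j=\frac{R_j^{(k-1)}(0)}{(k-1)!}\quad(j\in\llbracket0,J\rrbracket),\qquad d_i=\frac{(L_{X_i}P)(0)}{(k-1)!}\quad(i\in\llbracket1,k\rrbracket). \tag{4.2}
$$
When $k=M-1$, define also
$$
d_M=-\frac{(L_{\{\theta_1,\dots,\theta_{M-1}\}}P)(0)}{(k-1)!\,(\theta_M-\theta_1)} . \tag{4.3}
$$
Note that $c_J=d_1$. We call $(c_0,\dots,c_{J-1},d_1,\dots,d_M)$ the *control sequence*.

**Proposition 4.1.** *Assume that $k=M$ and the control sequence is nonpositive, or that $k=M-1$ and it is admissible. Then $0$ is the only root of $\Delta_\Theta$ in $\{\operatorname{Re}s\ge0\}$.*

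### 4.2. Proof of Proposition 4.1

Add auxiliary knots $\theta_M<\theta_{M+1}<\theta_{M+2}<\dots$ tending to $+\infty$. For $i\ge1$, let $B_i$ be the normalized right-continuous B-spline of degree $k-1$ with knots $\theta_{i-k},\dots,\theta_i$. Our assumptions ensure that $\theta_{i-k}<\theta_i$.

We use the following standard properties [10, 9]. The $B_i$ are nonnegative, their sum is $1$ on $[0,+\infty)$, and $B_1(0)=1$. They are totally positive, and in particular
$$
B_i(t)B_{i'}(t')\ge B_i(t')B_{i'}(t)\qquad\text{for }i<i',\ t<t'. \tag{4.4}
$$
Finally, B-splines are the Peano kernels of divided differences. Let $K_X(s)$ be the divided difference of $z\mapsto e^{sz}$ at the points $-\theta$, $\theta\in X$. The Peano formula then reads
$$
s^k\widehat B_i(s)=(k-1)!\,(\theta_i-\theta_{i-k})\,K_{\{\theta_{i-k},\dots,\theta_i\}}(s). \tag{4.5}
$$

*Step 1: Expansion in B-splines.* We have $L_XK_X=0$ and $K_X(s)=s^{|X|-1}/(|X|-1)!+O(s^{|X|})$. The derivative of order $|X|$ of $\Delta_X$ at $0$ equals $(L_XP)(0)$. Hence
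$$
\Delta_{X\cup\{\theta\}}=\Delta_X-(L_XP)(0)\,K_{X\cup\{\theta\}} . \tag{4.6}
$$
Apply (4.6) with $X=X_i$, once with $\theta=\theta_i$ and once with $\theta=\theta_{i-k}$, and subtract. The recurrence for divided differences and (4.5) give
$$
\Delta_{\{\theta_{i-k+1},\dots,\theta_i\}}-\Delta_{\{\theta_{i-k},\dots,\theta_{i-1}\}}=d_i\,s^k\widehat B_i(s),\qquad i\in\llbracket1,k\rrbracket .
$$
(This is a form of the de Boor–Fix formula for B-spline coefficients.) Sum these identities over $i$. If $k=M-1$, apply (4.6) once more to add $\theta_M$.

Write $[R]$ for the polynomial part of $R(s)/s^k$. Since $\Delta_{\{0,\dots,0\}}=s^k[P]$ for $k$ zero knots, we obtain
$$
\frac{\Delta_\Theta(s)}{s^k}=[P](s)+\widehat\eta_J(s),\qquad \eta_J=\sum_{i=1}^Md_iB_i,\qquad\eta_J(0)=c_J. \tag{4.7}
$$

*Step 2: Division by $W$.* For $j=J,\dots,1$, define $\eta_{j-1}$ by
$$
\eta_{j-1}'=b_j(\eta_j-\eta_{j-1}),\qquad\eta_{j-1}(0)=c_{j-1}. \tag{4.8}
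$$
Then $\widehat\eta_{j-1}=(c_{j-1}+b_j\widehat\eta_j)/(s+b_j)$. Also, $[R_j]=(1+s/b_j)[R_{j-1}]+c_{j-1}/b_j$. These two identities give
$$
[R_j]+\widehat\eta_j=\Big(1+\frac s{b_j}\Big)\big([R_{j-1}]+\widehat\eta_{j-1}\big).
$$
Since $[A]=1$, we conclude from (4.7) that
$$
\Delta_\Theta(s)=s^kW(s)\big(1+\widehat\eta_0(s)\big). \tag{4.9}
$$
The function $\eta_0$ is bounded and decays exponentially. The last factor in (4.9) vanishes at $0$ to order at least $M+1-k$.

*Step 3: The case $k=M$.* By (4.7) and (4.8), every $\eta_j$ is nonpositive. Lemma 3.3(a) and (4.9) give the result.

*Step 4: The case $k=M-1$.* We show that every $\eta_j$ is admissible. Set $d_i=0$ for $i>M$, so that the sequence $(d_i)_{i\ge1}$ is admissible, and fix $\alpha<0$.

The coefficients in $\eta_J-\alpha=\sum_{i\ge1}(d_i-\alpha)B_i$ are first negative and then nonnegative. Write this sum as $f_+-f_-$, grouping the terms by sign. By (4.4), $f_-(t)f_+(t')\ge f_-(t')f_+(t)$ for $t<t'$. This excludes $\eta_J(t)>\alpha>\eta_J(t')$. As $\alpha<0$ is arbitrary, $\eta_J$ is admissible.

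Suppose now that $\eta_j$ is admissible. By (4.8),
$$
\frac{\mathrm d}{\mathrm dt}\Big(e^{b_jt}(\eta_{j-1}-\alpha)\Big)=b_je^{b_jt}(\eta_j-\alpha).
$$
The right-hand side is negative on an initial interval and nonnegative afterwards. If that interval is empty, then $e^{b_jt}(\eta_{j-1}-\alpha)$ is nondecreasing. If it is not, then $c_j<\alpha$, and admissibility of the control sequence gives $c_{j-1}\le c_j<\alpha$. In that case $e^{b_jt}(\eta_{j-1}-\alpha)$ starts negative, decreases, and is then nondecreasing. In both cases $\{\eta_{j-1}<\alpha\}$ is an initial segment.

Thus $\eta_0$ is admissible. Lemma 3.3(b) and (4.9) conclude the proof. ∎

## 5. Proofs of the main results

### 5.1. Proof of Theorem 2.1

Assertion (b) follows from Lemma 3.1. Indeed, if $\gamma(\Delta)\le s_0$, then $s_0$ is a root of $\Delta$ of multiplicity at least $M+1$, so $\Delta=\Delta_*$. We now prove (a).

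*Step 1: Reductions.* It suffices to treat the cases where (H2) holds or $\ell\ge2$. To see this, suppose that $\ell=1$ and (H1) holds, and replace $\theta_1$ by $\theta_1-\varepsilon$. The perturbed problem has two delays. By Lemma 3.2(b), the largest root of $E$ does not increase, so (H1) still holds. As $\varepsilon\to0$, that root tends to $s_0$, and the corresponding characteristic function tends to $\Delta_*$ locally uniformly, by continuous dependence in the Cauchy problem. Hurwitz's theorem then gives (a) for $\varepsilon=0$.

Set $r_i=-\infty$ for $i>n$. Lemma 3.2(a) gives $r_{M+1}\le s_0\le r_1$. If $r_{M+1}=r_1$, then $\Delta_*=P$ and there is nothing to prove.

Otherwise, $r_{M+1}<s_0$. Indeed, suppose that a real-rooted $R$ has at least two roots in $[r_{M+1},+\infty)$, one of them larger than $r_{M+1}$. By Rolle's theorem for $e^{\theta s}R(s)$, the polynomial $(\partial+\theta)R$ has a root larger than $r_{M+1}$. By Lemma 3.2(a), this argument can be applied $M$ times in succession.

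We translate $s$ so that $s_0=0$. If (H2) holds, let $k=M$. Otherwise let $k=M-1$. In the latter case (H1) holds, $\ell\ge2$, and $r_M<0$. In both cases $r_{k+1}<0$, so that (4.1) holds, up to a positive constant, with
$$
A(s)=\prod_{i=1}^k(s-r_i).
$$
Moreover, $A=R_0\preceq R_1\preceq\dots\preceq R_J=P$. It remains to check the hypothesis of Proposition 4.1.

*Step 2: Counting positive roots.* Each number in (4.2) has the form $U(0)/(k-1)!$, where $U=R_j^{(k-1)}$ or $U=L_{X_i}P$. By Lemma 3.2(b),
$$
A^{(k-1)}\preceq U\preceq L_{\{\theta_1,\dots,\theta_{k-1}\}}P. \tag{5.1}
$$
Applying $M-k+1$ further factors to the right-hand polynomial gives $E$, whose largest root is $0$. By Lemma 3.2(a),
$$
U\text{ has at most }M-k+1\text{ positive roots.} \tag{5.2}
$$

*Step 3: The case $k=M$.* The only root of $A^{(M-1)}$ is $(r_1+\dots+r_M)/M$, which is nonnegative by (H2). By (5.1) and (5.2), we have $\lambda_2(U)\le0\le\lambda_1(U)$, and so $U(0)\le0$. The control sequence is therefore nonpositive.

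*Step 4: The case $k=M-1$.* Let $Z=L_{\{\theta_1,\dots,\theta_{M-1}\}}P$. Since $(\partial+\theta_M)Z=E$, Lemma 3.2(a) gives $\lambda_2(Z)\le0\le\lambda_1(Z)$. Hence $Z(0)\le0$ and $d_M\ge0$.

It remains to show that $(c_0,\dots,c_{J-1},d_1,\dots,d_k)$ is admissible. If $k=1$, all these numbers equal $A(0)$. Assume that $k\ge2$, and consider two consecutive terms $a$ and $a'=U(0)/(k-1)!$. We claim that $a'-a$ is a positive multiple of $V(0)$, for a real-rooted polynomial $V$ satisfying
$$
A^{(k-2)}\preceq V\qquad\text{and}\qquad V'\preceq U. \tag{5.3}
$$
There are two possibilities.

- If $(a,a')=(c_{j-1},c_j)$, take $V=R_{j-1}^{(k-2)}$. Then $a'-a=V(0)/((k-2)!\,b_j)$ and $U=R_j^{(k-1)}$.
- If $(a,a')=(d_i,d_{i+1})$, then $X_{i+1}$ is obtained from $X_i$ by replacing one zero by $\theta_i$. Let $Y$ be $X_i$ with that zero removed, and take $V=L_YP$. Then $a'-a=\theta_iV(0)/(k-1)!$ and $U=(\partial+\theta_i)V$.

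In both cases, (5.3) follows from Lemma 3.2(b).

If $V(0)\ge0$, then $a'\ge a$. Suppose that $V(0)<0$, so that $V$ has an odd number of positive roots. By (H1), all roots of $A$ are nonnegative, and so are the two roots of $A^{(k-2)}$. By (5.3), $V$ has at least two nonnegative roots, hence at least three positive ones. It follows that $V'$, and therefore $U$, has at least two positive roots. By (5.2), $U$ has exactly two, so $a'\ge0$.

In all cases $\min(a',0)\ge\min(a,0)$. The control sequence is admissible, and Proposition 4.1 completes the proof. ∎

### 5.2. Proof of Proposition 2.2

Let $P_\varepsilon(s)=s^{M-2}(1+\varepsilon s)^2$ for $\varepsilon\ge0$. The associated polynomial $E_\varepsilon=(\partial+\tau)^MP_\varepsilon$ has nonnegative coefficients and $E_\varepsilon(0)>0$. Its largest root $s_0(\varepsilon)$ is thus negative, and $r_{M-2}=0>s_0(\varepsilon)$.

Consider first $\varepsilon=0$. On a real-rooted polynomial, the operator $\partial+\tau$ lowers the multiplicity of each root by one and creates only simple roots. Hence $Z=(\partial+\tau)^{M-1}P_0$ has simple roots, and it has no root in common with $E_0=Z'+\tau Z$.

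By (4.6), translated to $s_0(0)$, the coefficient of $s^{M-1}e^{-s\tau}$ in $\Delta_*$ is a nonzero multiple of $Z(s_0(0))\neq0$. Since $\deg P_0=M-2$, the function $\Delta_*$ is of advanced type. It therefore has roots with arbitrarily large real part [3, Chapter 12].

As $\varepsilon\to0$, we have $s_0(\varepsilon)\to s_0(0)$, and the corresponding characteristic functions converge locally uniformly. By Hurwitz's theorem, they have a root with positive real part for all small $\varepsilon>0$. Normalizing $P_\varepsilon$ to be monic gives the example. ∎

### 5.3. Proof of Corollary 2.3

Since $E$ is real-rooted, its coefficients are all positive if and only if $s_0<0$. This condition is necessary for stabilizability by Lemma 3.1. It fails when $M<p$, because $s_0\ge r_{M+1}\ge0$.

Conversely, assume that $s_0<0$. If $M\le2$, Theorem 2.1 applies. If $3\le M\le p+1$, then $r_{M-1}\ge0>s_0$, so (H1) holds. In both cases, the least spectral abscissa is $s_0<0$. ∎

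## 6. Examples and applications

In the examples with two gains, $\theta_1=\theta_2$ corresponds to a delayed PD controller. The case $\theta_1<\theta_2$ corresponds to $u(t)=-k_1y(t-\theta_1)-k_2y(t-\theta_2)$.

**Example 6.1 (One unstable pole and arbitrary lags).** Let $P$ be proportional to $(s-a)\prod_i(1+\beta_is)$, with $a>0$ and $\beta_i>0$, and take $M=2$. Set $\mu=\sum_i\beta_i$ and $v=\sum_i\beta_i^2$.

By Lemma 3.2(a), $E$ has at most one nonnegative root, so $s_0<0$ if and only if $E(0)>0$. Computing $E(0)$, we find that the plant is stabilizable if and only if
$$
a\big[(\theta_1+\mu)(\theta_2+\mu)-v\big]<\theta_1+\theta_2+2\mu .
$$
For $\theta_1=\theta_2$, this is the PD condition of [14].

For the inverted pendulum $P(s)=s^2-a^2$, which was stabilized by two delayed positions in [1], the condition becomes $a^2\theta_1\theta_2<2$. The least spectral abscissa is
$$
\sqrt{a^2+\theta_1^{-2}+\theta_2^{-2}}-\theta_1^{-1}-\theta_2^{-1}.
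$$

**Example 6.2 (Chains of integrators).** Let $P$ have a root of multiplicity $p\ge1$ at $0$, its other roots being negative. If $M\in\{p,p+1\}$, then all the coefficients of $E$ are positive. The plant is therefore stabilizable for *every* choice of delays, and the best decay rate is given by the largest root of $E$. With $M<p$, it is never stabilizable, as shown for pure integrators in [13].

**Example 6.3 (PID control).** Consider a plant $1/P_0$ with real poles and input delay $\tau$, under PID control. Here $P=sP_0$, $M=3$, and $E=(\partial+\tau)^3(sP_0)$.

If $P_0$ has a nonnegative root, then Corollary 2.3 decides stabilizability and gives the optimal tuning, whatever the order of $P_0$. If $P_0$ is stable, then the quadruple root $s_0$ is dominant and optimal whenever it does not exceed the largest root of $P_0$.

**Remark 6.4 (Undelayed gains).** Suppose that $\tau_1=0$, $\ell\ge2$, and $m_1\le n-2$, so that the low-order coefficients of $P$ can also be adjusted. Assume that $M=2$, or that the inequality on $s_0$ in (H1) or (H2) is strict.

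Letting $\tau_1\to0^+$ in Theorem 2.1 shows that $s_0$ is still dominant. It is still the least spectral abscissa: in the proof of Lemma 3.1, the last $m_1+1$ steps are replaced by the Gauss–Lucas theorem for polynomials. We do not claim uniqueness of the minimizer here. This covers in particular the proportional-retarded law $u(t)=-k_1y(t)-k_2y(t-\tau)$.

**Remark 6.5 (Parabolic plants).** Theorem 2.1 extends to real entire functions $P$ of order less than $1$ whose zeros are real and tend to $-\infty$. An example is $P(s)=\cosh\sqrt{s-\lambda}$, which describes a boundary-controlled reaction-diffusion equation.

The proof of Lemma 3.1 is unchanged, since the functions involved remain in the Cartwright class. For assertion (a), approximate $P$ by its partial products. By Lemma 3.2(b), the corresponding largest roots increase to $s_0$. Hence (H1) or (H2) holds for all sufficiently long partial products, and Hurwitz's theorem applies.

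## 7. Open problems and perspectives

Conditions (H1) and (H2) are sufficient, and Proposition 2.2 shows that the number of poles in (H1) is optimal. We have not characterized the individual plants for which $s_0$ is dominant when both conditions fail.

Proposition 4.1 applies to complex poles when they can be placed in the factor $A$, and it then requires only finitely many sign checks. A condition stated directly on such poles is still missing. Plants with zeros, and bounds on the gains as in [16, Section 5.6.10], are not covered. For the delay-free counterpart of these optimization problems, see [4, 8], and for the equations underlying the stability criterion used here, see [12].
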